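\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}{Claim}[thm]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem}
\newtheorem*{cora}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\nacc}{nacc}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\col}{col}
\newcommand\zfc{\textsf{\textup{ZFC}}}
\newcommand\onto{\textsf{\textup{onto}}}
\newcommand\res{\mathbin{\upharpoonright}}
\newcommand\br{\blacktriangleright}
\newcommand\s{\subseteq}

\title[The failure of mho and the continuum]{The failure of a higher analogue of mho and the size of the continuum}
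\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The principle $\mho(S^2_1,\omega_1)$ lifts Moore's $\mho$ to the second uncountable cardinal.
Inamdar and Rinot derived it from weak forms of the continuum hypothesis,
and Feldman obtained its consistent failure from large cardinals.
We prove that it already follows from $2^{\aleph_0}\le\aleph_2$,
and that if it fails, then it fails in a much stronger form.
Under Feldman's hypothesis, the stronger failure is therefore consistent with $2^{\aleph_0}=\aleph_3$, the least possible value.
We also show that a failure together with $\non(\mathcal M)\le\aleph_2$ requires large cardinals.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{Moore08}, Moore isolated a weak form of club guessing on $\omega_1$, denoted $\mho$,
and showed that it rules out a two-element basis for the Aronszajn lines.
We study its higher versions, in the formulation of \cite{Feldman}.

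\begin{defn}\label{mho}
Let $S$ be a stationary subset of a regular uncountable cardinal $\kappa$, and let $\theta<\kappa$ be a cardinal.
The principle $\mho(S,\theta)$ holds if there are pairs $(h_\delta,C_\delta)$, for $\delta\in S$, with the following properties:
\begin{itemize}
\item $C_\delta$ is a club in $\delta$ of order-type $\cf(\delta)$;
\item $h_\delta:\delta\rightarrow\theta$ satisfies $h_\delta(\alpha)=h_\delta(\min(C_\delta\setminus\alpha))$ for all $\alpha<\delta$;
\item whenever $A\s\kappa$ is cofinal, some $\delta\in S$ satisfies, for all $\tau<\theta$,
$$\sup\{\alpha\in A\cap\delta\mid \min(C_\delta\setminus\alpha)\in S\ \&\ h_\delta(\alpha)=\tau\}=\delta.$$
\end{itemize}
\end{defn}

Write $S^2_1:=\{\delta<\omega_2\mid\cf(\delta)=\omega_1\}$.
Shelah \cite{Sh572,Sh413} proved $\mho(S^2_1,\omega)$ in $\zfc$.
Inamdar and Rinot \cite[\S4]{toolbox} obtained $\mho(S^2_1,\omega_1)$ from the coloring principle
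$\onto(J^{\mathrm{bd}}[\omega_1],\omega_1)$ of \cite{Ulam}, a consequence of the continuum hypothesis.
That coloring principle may fail, by a theorem of Larson \cite[\S6]{Larson}.
Finally, the main theorem of \cite{Feldman} is the following.

\begin{fact}[Feldman]\label{feldman}
The failure of $\mho(S^2_1,\omega_1)$ is consistent relative to a supercompact cardinal with an inaccessible cardinal above it.
\end{fact}

Here we strengthen the conclusion of Fact~\ref{feldman} and determine how small the continuum can be when it holds.
For $\delta\in S^2_1$, call $h:\delta\rightarrow\omega_1$ a \emph{step function}
if, together with some club in $\delta$, it satisfies the first two bullets of Definition~\ref{mho}.
Fact~\ref{feldman} concerns one step function at each $\delta$, and one color that it eventually omits.
Consider instead the following statement.

\begin{itemize}
\item[$(\dagger)$] Suppose that for every $\delta\in S^2_1$, $\mathcal H_\delta$ is a family of at most $\aleph_1$ many step functions on $\delta$.
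Then there is a club $D\s\omega_2$ such that for every $\delta\in S^2_1$ and every finite $F\s\mathcal H_\delta$, the set
$$\omega_1\setminus\bigcup\nolimits_{h\in F}h[D\cap S^2_1\cap\delta]$$
is stationary in $\omega_1$.
\end{itemize}

Our main result is proved in $\zfc$. As usual, $\non(\mathcal M)$ is the least size of a nonmeager set of reals.

\begin{thma}
Suppose that $\mho(S^2_1,\omega_1)$ fails. Then:
\begin{enumerate}
\item $2^{\aleph_0}\ge\aleph_3$;
\item $(\dagger)$ holds;
\item if $\non(\mathcal M)\le\aleph_2$, then $\omega_2$ is a Mahlo cardinal in $L$.
\end{enumerate}
\end{thma}

\begin{cora}
Relative to a supercompact cardinal with an inaccessible cardinal above it,
it is consistent that $(\dagger)$ holds and $2^{\aleph_0}=2^{\aleph_2}=\aleph_3$.
\end{cora}

By Clause~(1), the value $\aleph_3$ cannot be lowered.
We shall also see that in $(\dagger)$, ``finite'' cannot be replaced by ``countable'' and ``is stationary'' cannot be replaced by ``contains a club'',
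and that the restriction on order-types in Definition~\ref{mho} is needed for the principle to fail.

Clause~(1) is the heart of the paper. It is a case of Theorem~\ref{continuum}:
if $2^\mu\le\mu^{++}$, then $\mho(S,\mu^+)$ holds for every stationary $S\s\mu^{++}$ consisting of ordinals of cofinality $\mu^+$.
The corresponding arithmetic hypothesis in \cite[Theorem~C]{toolbox} is $2^\mu=\mu^+$.
The extra cardinal is gained by giving up on a single coloring of $\mu^+$.
Each $\delta$ receives its own coloring, which only has to handle the traces of clubs that were enumerated before stage $\delta$.
In particular, the coloring principle of Inamdar and Rinot is not necessary for $\mho(S^2_1,\omega_1)$:
the bounded proper forcing axiom refutes it (see \cite{Larson,Ulam}), yet implies $2^{\aleph_0}=\aleph_2$ \cite{Moore05}.

We do not weaken the large cardinal hypothesis of Fact~\ref{feldman},
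and Clause~(3) shows that some such hypothesis is needed only in the presence of a small nonmeager set.
The Corollary takes Fact~\ref{feldman} as a quoted result, whose proof we have not verified.\footnote{In particular,
we could not follow \cite[Remark~3.5]{Feldman}, where the possible values of a name for a countable ordinal are bounded using properness alone.}
Nothing else in this paper depends on it.

\subsection{Organization of this paper}
Section~\ref{sec2} fixes notation and reduces $\mho$ to a statement that allows many guesses at each point.

Section~\ref{sec3} derives $\mho$ from cardinal arithmetic.

Section~\ref{sec4} derives it from approachability and a nonmeager set of size at most $\aleph_2$.

Section~\ref{sec5} proves $(\dagger)$ from the failure of $\mho$, and shows that it is sharp.

Section~\ref{sec6} deduces the Theorem and the Corollary.

\section{Preliminaries on step functions}\label{sec2}

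Throughout, $\mu$ is an infinite cardinal, $\lambda:=\mu^+$ and $\kappa:=\lambda^+$.
We let $S^\kappa_\lambda:=\{\delta<\kappa\mid\cf(\delta)=\lambda\}$, and $S$ stands for a stationary subset of $S^\kappa_\lambda$.
For $A\s\kappa$, let $\acc^+(A)$ be the set of all nonzero $\alpha<\kappa$ with $\sup(A\cap\alpha)=\alpha$,
and let $\nacc(A):=A\setminus\acc^+(A)$.
For a club $D\s\kappa$, write $D^*:=D\cap S^\kappa_\lambda$.

\begin{defn}
Let $\delta\in S^\kappa_\lambda$.
\begin{itemize}
\item[$\br$] A \emph{ladder} on $\delta$ is a club $C\s\delta$ of order-type $\lambda$.
Its increasing enumeration is denoted $\langle C(j)\mid j<\lambda\rangle$.
\item[$\br$] A \emph{step function} on $\delta$ is a map $h:\delta\rightarrow\lambda$ such that, for some ladder $C$ on $\delta$,
$h(\alpha)=h(\min(C\setminus\alpha))$ for all $\alpha<\delta$.
\item[$\br$] For a ladder $C$ on $\delta$ and $g:\lambda\rightarrow\lambda$, $g^C$ is the step function on $\delta$
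whose value is $g(j)$ on each interval $(C(j),C(j+1)]$, and $0$ elsewhere.
\item[$\br$] For a ladder $C$ on $\delta$ and a club $D\s\kappa$,
$$N(C,D):=\{j<\lambda\mid D^*\cap(C(j),C(j+1)]\neq\emptyset\}.$$
\end{itemize}
\end{defn}

\begin{remark}\label{basic}
Let $C$ be a ladder on $\delta$, and let $D\s\kappa$ be a club.
\begin{enumerate}
\item A step function on $\delta$ takes at most $\mu$ many values on any bounded subset of $\delta$.
\item If $\delta\in\acc^+(D^*)$, then $N(C,D)$ is cofinal in $\lambda$.
Indeed, if $C(0)<\alpha<\delta$ and $\cf(\alpha)=\lambda$, then $C\cap\alpha$ is bounded in $\alpha$,
so $\alpha\in(C(j),C(j+1)]$ for some $j$.
\item $g[N(C,D)]\s g^C[D^*\cap\delta]$ for every $g:\lambda\rightarrow\lambda$.
\end{enumerate}
\end{remark}

The next lemma starts with Shelah's familiar device of intersecting counterexamples (cf.~\cite[\S2]{toolbox}).

\begin{lemma}\label{reduction}
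The following are equivalent:
\begin{enumerate}
\item $\mho(S,\lambda)$;
\item There is a sequence $\langle\mathcal H_\delta\mid\delta\in S\rangle$, with $\mathcal H_\delta$ a family of at most $\lambda$ many step functions on $\delta$,
such that for every club $D\s\kappa$ there are $\delta\in S$ and $h\in\mathcal H_\delta$ with $h[D^*\cap\delta]=\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $(1)\Rightarrow(2)$, let $\mathcal H_\delta:=\{h_\delta\}$ and apply Definition~\ref{mho} to $A:=D^*$.

Assume (2). We may take each $\mathcal H_\delta$ to be nonempty, say $\mathcal H_\delta=\{h^i_\delta\mid i<\lambda\}$.
There is a single $i<\lambda$ such that for every club $D$, some $\delta\in S$ has $h^i_\delta[D^*\cap\delta]=\lambda$.
Otherwise each $i$ has a counterexample $D_i$, and the club $\bigcap_{i<\lambda}D_i$ contradicts (2).
Fix such an $i$, write $g_\delta:=h^i_\delta$, and let $e_\delta$ be a ladder witnessing that $g_\delta$ is a step function.

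Fix $\pi:\lambda\rightarrow\lambda$ that attains each value $\lambda$ many times.
For $\gamma<\kappa$, let $s(\gamma):=\min(S\setminus(\gamma+1))$.
Every element of the club $E:=\acc^+(S)$ is closed under $s$.
For $\delta\in S\cap E$, let $C_\delta$ be the closure of $s[e_\delta]$ in $\delta$. This is a ladder on $\delta$.
For $\alpha<\delta$, set
$$h_\delta(\alpha):=\pi\bigl(g_\delta(\min\{\gamma\in e_\delta\mid s(\gamma)\ge\min(C_\delta\setminus\alpha)\})\bigr).$$
For $\delta\in S\setminus E$, let $C_\delta$ be any ladder and let $h_\delta$ be constant.
The first two bullets of Definition~\ref{mho} clearly hold.

Let $A\s\kappa$ be cofinal, and put $D:=E\cap\acc^+(A)$. Pick $\delta\in S$ with $g_\delta[D^*\cap\delta]=\lambda$.
By Remark~\ref{basic}(1), $D$ is unbounded in $\delta$, so $\delta\in E$.
Let $\tau<\lambda$ and $\beta<\delta$.
By the same remark and the choice of $\pi$, there is $\alpha\in D^*\cap(\beta,\delta)$ with $\pi(g_\delta(\alpha))=\tau$.
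As $\alpha$ is closed under $s$, $\cf(\alpha)=\lambda$ and $|e_\delta\cap\alpha|\le\mu$, the set $s[e_\delta\cap\alpha]$ is bounded in $\alpha$.
So we may pick $\alpha'\in A\cap\alpha$ above both $\beta$ and $\sup(s[e_\delta\cap\alpha])$.
For $\gamma:=\min(e_\delta\setminus\alpha)$, we get $\min(C_\delta\setminus\alpha')=s(\gamma)\in S$ and
$$h_\delta(\alpha')=\pi(g_\delta(\gamma))=\pi(g_\delta(\alpha))=\tau.$$
This verifies the third bullet.
\end{proof}

\section{The continuum}\label{sec3}

\subsection{The coloring}
For $c:\mu\times\lambda\rightarrow\lambda$ and $B\s\lambda$,
say that $c$ is \emph{onto on $B$} if $c[\{n\}\times B]=\lambda$ for some $n<\mu$.
If $c$ is not onto on $B$, as is the case whenever $B$ is bounded, define $t^c_B:\mu\rightarrow\lambda$ via
$$t^c_B(n):=\min(\lambda\setminus c[\{n\}\times B]).$$
Note that $t^c_B$ depends only on $c\res(\mu\times B)$.

\begin{lemma}\label{initial}
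If $c$ is not onto on $B$, then $t^c_B=t^c_{B\cap\zeta}$ for some $\zeta<\lambda$.
\end{lemma}
\begin{proof}
For each $n<\mu$ and $\tau<t^c_B(n)$, pick $j\in B$ with $c(n,j)=\tau$.
At most $\mu$ many ordinals are picked, and any $\zeta<\lambda$ above all of them works.
\end{proof}

Sierpi\'nski used the continuum hypothesis to build a map $c:\omega\times\omega_1\rightarrow\omega_1$ that is onto on every uncountable set,
by diagonalizing against all sequences of omitted colors (see \cite[Proposition~1]{Miller}).
Lemma~\ref{initial} lets us run his argument in $\zfc$ for sets whose initial segments come from a small family.

\begin{lemma}\label{coloring}
Let $\mathcal B$ be a family of at most $\lambda$ many bounded subsets of $\lambda$.
There is $c:\mu\times\lambda\rightarrow\lambda$ that is onto on every cofinal $B\s\lambda$
for which $\{B\cap\zeta\mid\zeta<\lambda\}\s\mathcal B$.
\end{lemma}
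\begin{proof}
Write $\mathcal B\cup\{\emptyset\}=\{b_\xi\mid\xi<\lambda\}$. We define $c(\cdot,j)$ by recursion on $j<\lambda$.
At stage $j$, the nonempty family
$$\mathcal B_j:=\{b_\xi\mid \xi<j\ \&\ b_\xi\s j\}\cup\{\emptyset\}$$
has size at most $\mu$, so we may list it as $\{b^j_n\mid n<\mu\}$.
For $b\in\mathcal B_j$, the function $t^c_b$ is already determined. Let
$$c(n,j):=t^c_{b^j_n}(n).$$

Suppose that $B$ is as in the statement, but $c$ is not onto on $B$.
By Lemma~\ref{initial}, $t^c_B=t^c_b$ for some bounded initial segment $b$ of $B$.
As $b\in\mathcal B$ and $B$ is cofinal, there is $j\in B$ with $b\in\mathcal B_j$, say $b=b^j_n$.
Then $c(n,j)=t^c_B(n)$, contradicting the definition of $t^c_B(n)$.
\end{proof}

\subsection{Traces of clubs}
We now produce, at each $\delta$, a family to which Lemma~\ref{coloring} can be applied.

\begin{lemma}\label{traces}
Suppose $2^\mu\le\kappa$. There is a sequence $\langle\mathcal F_\delta\mid\delta\in S^\kappa_\lambda\rangle$,
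with $\mathcal F_\delta$ a family of at most $\lambda$ many partial functions from $\kappa$ to $\kappa$, satisfying the following.
For every $u:\kappa\rightarrow\kappa$ there is a club $E\s\kappa$ such that
for all $\delta\in E^*$ and $x\in[\delta]^{\le\mu}$, some $f\in\mathcal F_\delta$ extends $u\res x$.
\end{lemma}
\begin{proof}
By Hausdorff's formula, $\kappa^\mu=\kappa\cdot2^\mu=\kappa$.
So let $\langle f_\xi\mid\xi<\kappa\rangle$ list all partial functions from $\kappa$ to $\kappa$ of size at most $\mu$,
and put $\mathcal F_\delta:=\{f_\xi\mid\xi<\delta\}$.
For each $\beta<\kappa$, fix a surjection $\sigma_\beta:\lambda\rightarrow\beta+1$.

Given $u$, choose for all $\beta<\kappa$ and $i<\lambda$ an ordinal $\phi(\beta,i)<\kappa$ with $f_{\phi(\beta,i)}=u\res\sigma_\beta[i]$.
The set $E:=\{\delta<\kappa\mid\phi[\delta\times\lambda]\s\delta\}$ is a club.
Let $\delta\in E^*$ and $x\in[\delta]^{\le\mu}$.
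Since $\cf(\delta)=\lambda$, there are $\beta<\delta$ and $i<\lambda$ with $x\s\sigma_\beta[i]$.
Then $f_{\phi(\beta,i)}$ is as required.
\end{proof}

Note that the lemma does not claim that $u\res x$ belongs to $\mathcal F_\delta$.
This is why no coherence of the ladders is needed in the next proof.

\begin{thm}\label{continuum}
If $2^\mu\le\mu^{++}$, then $\mho(S,\mu^+)$ holds for every stationary $S\s S^\kappa_\lambda$.
\end{thm}
\begin{proof}
Let $\langle\mathcal F_\delta\mid\delta\in S^\kappa_\lambda\rangle$ be given by Lemma~\ref{traces}.
For each $\delta\in S$, fix a ladder $C_\delta$ on $\delta$. For $f\in\mathcal F_\delta$ and $\zeta<\lambda$, let
$$b_\delta(f,\zeta):=\{j<\zeta\mid C_\delta(j)\in\dom(f)\ \&\ f(C_\delta(j))\le C_\delta(j+1)\}.$$
The family $\mathcal B_\delta$ of all these sets has size at most $\lambda$.
Let $c_\delta$ be given by Lemma~\ref{coloring} for $\mathcal B_\delta$, and put
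$$\mathcal H_\delta:=\{c_\delta(n,\cdot)^{C_\delta}\mid n<\mu\}.$$
We check that these families satisfy Lemma~\ref{reduction}(2).

Let $D\s\kappa$ be a club, and define $u:\kappa\rightarrow\kappa$ via $u(\beta):=\min(D^*\setminus(\beta+1))$.
Let $E$ be given by Lemma~\ref{traces} for $u$, and pick $\delta\in S\cap E\cap\acc^+(D^*)$.
By Remark~\ref{basic}(2), the set
$$B:=N(C_\delta,D)=\{j<\lambda\mid u(C_\delta(j))\le C_\delta(j+1)\}$$
is cofinal in $\lambda$.
For each $\zeta<\lambda$, some $f\in\mathcal F_\delta$ extends $u\res\{C_\delta(j)\mid j<\zeta\}$,
and then $B\cap\zeta=b_\delta(f,\zeta)\in\mathcal B_\delta$.
Thus $c_\delta$ is onto on $B$.
By Remark~\ref{basic}(3), some $h\in\mathcal H_\delta$ has $h[D^*\cap\delta]=\lambda$.
\end{proof}

\section{Approachability}\label{sec4}

In this section, $\mu=\omega$.
Recall that $S\s S^2_1$ belongs to Shelah's ideal $I[\omega_2]$
if there is a sequence $\langle a_\xi\mid\xi<\omega_2\rangle$ of countable subsets of $\omega_2$ such that
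all but nonstationarily many $\delta\in S$ have a cofinal subset $A_\delta$ of order-type $\omega_1$
whose proper initial segments all lie in $\{a_\xi\mid\xi<\delta\}$.

\begin{fact}[see \cite{Jensen,Eisworth}]\label{jensen}
If $\omega_2$ is not Mahlo in $L$, then $\square_{\omega_1}$ holds. If $\square_{\omega_1}$ holds, then $S^2_1\in I[\omega_2]$.
\end{fact}

Guzm\'an \cite{Guzman}, completing work of Miller \cite{Miller},
showed that a map with Sierpi\'nski's property exists if and only if $\non(\mathcal M)=\aleph_1$.
Approachability allows us to gain a cardinal here as well.
The use of blocks in the following proof goes back to Bartoszy\'nski \cite{Bartoszynski}.

\begin{thm}\label{approachable}
Suppose that $\non(\mathcal M)\le\aleph_2$ and that some stationary subset of $S^2_1$ belongs to $I[\omega_2]$.
Then $\mho(S^2_1,\omega_1)$ holds.
\end{thm}
\begin{proof}
Fix a stationary $S\s S^2_1$ and $\langle a_\xi\mid\xi<\omega_2\rangle$ such that $A_\delta$ exists for every $\delta\in S$.
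Let $C_\delta$ be the closure of $A_\delta$ in $\delta$, and write $C_\delta\res\zeta$ for $\langle C_\delta(j)\mid j<\zeta\rangle$.
Let $\mathcal P_\xi$ be the countable set of all initial segments of the increasing enumeration of the closure of $a_\xi$. Then
\begin{equation}\label{early}
C_\delta\res(\zeta+1)\in\bigcup\nolimits_{\xi<\delta}\mathcal P_\xi\quad\text{for all }\delta\in S\text{ and }\zeta<\omega_1.
\end{equation}

Partition $\omega$ into consecutive intervals $\langle I_k\mid k<\omega\rangle$ with $|I_k|=k+1$.
For $y,t:\omega\rightarrow\omega_1$, say that $y$ \emph{matches} $t$ if $y\res I_k=t\res I_k$ for infinitely many $k$.
For each infinite $\zeta<\omega_1$, the space ${}^\omega\zeta$ is homeomorphic to the Baire space, so it has a nonmeager subset of size at most $\aleph_2$.
For $t\in{}^\omega\zeta$, the set of $y\in{}^\omega\zeta$ that match $t$ is comeager.
Hence there is a sequence $\langle y_\xi\mid\xi<\omega_2\rangle$ such that every $t:\omega\rightarrow\omega_1$ is matched by some $y_\xi$.

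Fix surjections $\sigma_\beta:\omega_1\rightarrow\beta+1$ for $\beta<\omega_2$.
For $j<\omega_1$ and $s:j+1\rightarrow\omega_2$, fix an enumeration $\{\xi^s_m\mid m<\omega\}$ of the countable set
$$x(s):=\{\sigma_{s(i)}(i')\mid i,i'\le j\}.$$
Define $\col_s:\omega\rightarrow\omega_1$ by letting $\col_s(n):=y_{\xi^s_m}(n)$
whenever $n=\min(I_k)+m$ with $m\le k$.

\begin{claim}\label{hit}
If $\xi\in x(s)$ and $y_\xi$ matches $t$, then $\col_s(n)=t(n)$ for some $n<\omega$.
\end{claim}
\begin{proof}
Say $\xi=\xi^s_m$. Pick $k\ge m$ with $y_\xi\res I_k=t\res I_k$, and let $n:=\min(I_k)+m$.
\end{proof}

For $\delta\in S$, define $c_\delta(n,j):=\col_{C_\delta\res(j+1)}(n)$ and $\mathcal H_\delta:=\{c_\delta(n,\cdot)^{C_\delta}\mid n<\omega\}$.
For $\delta\in S^2_1\setminus S$, let $\mathcal H_\delta:=\emptyset$.
By Lemma~\ref{reduction} and Remark~\ref{basic}(3),
it suffices to find for each club $D\s\omega_2$ some $\delta\in S$ such that $c_\delta$ is onto on $N(C_\delta,D)$.

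Fix $D$. For every increasing sequence $s$ of countable length in $\omega_2$, let
\begin{align*}
b_s&:=\{j\mid j+1\in\dom(s)\ \&\ D^*\cap(s(j),s(j+1)]\neq\emptyset\},\\
t_s(n)&:=\min(\omega_1\setminus\{\col_{s\res(j+1)}(n)\mid j\in b_s\}),
\end{align*}
and choose $\phi(s)<\omega_2$ such that $y_{\phi(s)}$ matches $t_s$.
Pick $\delta\in S\cap\acc^+(D^*)$ such that $\phi[\mathcal P_\xi]\s\delta$ for all $\xi<\delta$.
The set $B:=N(C_\delta,D)$ is cofinal in $\omega_1$.

Towards a contradiction, suppose that $c_\delta$ is not onto on $B$, and let $t:=t^{c_\delta}_B$.
By Lemma~\ref{initial}, $t=t^{c_\delta}_{B\cap\zeta}$ for some $\zeta<\omega_1$.
For $s:=C_\delta\res(\zeta+1)$ we have $b_s=B\cap\zeta$, and so $t=t_s$.
By \eqref{early}, $\phi(s)<\delta$.
Hence $\phi(s)\in x(C_\delta\res(j+1))$ for all large enough $j<\omega_1$, and we may pick such a $j$ in $B$.
Claim~\ref{hit} gives $n<\omega$ with $c_\delta(n,j)=t(n)$, contradicting the definition of $t$.
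\end{proof}

\section{The strong failure}\label{sec5}

\subsection{Omitting many colors}
We return to an arbitrary $\mu$.

\begin{thm}\label{strong}
Suppose that $\mho(S,\lambda)$ fails. For each $\delta\in S$, let $\mathcal H_\delta$ be a family of at most $\lambda$ many step functions on $\delta$.
Then there is a club $D\s\kappa$ such that for all $\delta\in S$ and all finite $F\s\mathcal H_\delta$,
the set $\lambda\setminus\bigcup_{h\in F}h[D^*\cap\delta]$ is stationary in $\lambda$.
\end{thm}
\begin{proof}
We first deal with one function at a time.

\begin{claim}\label{onestep}
For each $\delta\in S$, let $\mathcal T_\delta$ be a family of at most $\lambda$ many stationary subsets of $\lambda$.
There is a club $D\s\kappa$ such that $T\setminus h[D^*\cap\delta]$ is stationary
for all $\delta\in S$, $T\in\mathcal T_\delta$ and $h\in\mathcal H_\delta$.
\end{claim}
\begin{proof}
For each stationary $T\s\lambda$, use Ulam's theorem to fix $\pi_T:\lambda\rightarrow\lambda$
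such that $T\cap\pi_T^{-1}\{\tau\}$ is stationary for every $\tau<\lambda$.
The family $\{\pi_T\circ h\mid T\in\mathcal T_\delta,\ h\in\mathcal H_\delta\}$ consists of at most $\lambda$ many step functions on $\delta$.
So by Lemma~\ref{reduction}, there is a club $D$ such that for all $\delta$, $T$ and $h$ as in the claim,
some $\tau<\lambda$ is missing from $(\pi_T\circ h)[D^*\cap\delta]$.
Then $T\cap\pi_T^{-1}\{\tau\}$ is disjoint from $h[D^*\cap\delta]$.
\end{proof}

Let $\mathcal T^0_\delta:=\{\lambda\}$. Given $\langle\mathcal T^k_\delta\mid\delta\in S\rangle$, obtain a club $D_k$ from Claim~\ref{onestep}, and let
$$\mathcal T^{k+1}_\delta:=\{T\setminus h[D_k^*\cap\delta]\mid T\in\mathcal T^k_\delta,\ h\in\mathcal H_\delta\}.$$
This is again a family of at most $\lambda$ many stationary sets.
Put $D:=\bigcap_{k<\omega}D_k$.
For $h_0,\ldots,h_{k-1}\in\mathcal H_\delta$, the set $\lambda\setminus\bigcup_{i<k}h_i[D_i^*\cap\delta]$ belongs to $\mathcal T^k_\delta$,
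and it is disjoint from $\bigcup_{i<k}h_i[D^*\cap\delta]$.
\end{proof}

\subsection{Sharpness}
For the rest of this section, $\mu=\omega$, and $\rho_j:\omega\rightarrow j+1$ is a fixed surjection for each $j<\omega_1$.
We use two theorems of $\zfc$.

\begin{fact}\label{known}
\begin{enumerate}
\item (Shelah \cite{Sh572,Sh413}) $\mho(S^2_1,\omega)$ holds.
\item (Inamdar--Rinot \cite[Theorem~A]{toolbox}) There are ladders $\langle C_\delta\mid\delta\in S^2_1\rangle$ such that for every club $D\s\omega_2$,
there is $\delta\in S^2_1$ for which $\{\beta<\delta\mid\min(C_\delta\setminus(\beta+1))\in D^*\}$ is stationary in $\delta$.
\end{enumerate}
\end{fact}

\begin{prop}
The statement $(\dagger)$ becomes false if ``finite'' is replaced by ``countable'',
and also if ``is stationary'' is replaced by ``contains a club''.
\end{prop}
\begin{proof}
Fix ladders as in Fact~\ref{known}(2), and let $D\s\omega_2$ be any club.
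\begin{itemize}
\item[$\br$] Let $g_n(j):=\rho_j(n)$ and $\mathcal H_\delta:=\{g_n^{C_\delta}\mid n<\omega\}$.
For $\delta\in S^2_1\cap\acc^+(D^*)$, Remark~\ref{basic} gives $\bigcup_{h\in\mathcal H_\delta}h[D^*\cap\delta]=\omega_1$.
\item[$\br$] Let $\mathcal H_\delta:=\{\mathrm{id}^{C_\delta}\}$.
For $\delta$ as in Fact~\ref{known}(2), the set $\{j<\omega_1\mid C_\delta(j+1)\in D^*\}$ is stationary,
and it is contained in $\mathrm{id}^{C_\delta}[D^*\cap\delta]$.\qedhere
\end{itemize}
\end{proof}

The last result of this section uses Shelah's method of refining a ladder by the ladders of its points.
Exponentiation here is ordinal exponentiation.

\begin{prop}\label{ordertype}
For some $m<\omega$, there is a sequence satisfying the definition of $\mho(S^2_1,\omega_1)$,
except that its clubs are only required to have order-type at most $\omega_1^m$.
\end{prop}
\begin{proof}
Let $\langle(g_\epsilon,e_\epsilon)\mid\epsilon\in S^2_1\rangle$ witness $\mho(S^2_1,\omega)$.
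Let $e_0:=\emptyset$ and $e_{\gamma+1}:=\{\gamma\}$, and for $\gamma<\omega_2$ of cofinality $\omega$, let $e_\gamma$ be a cofinal subset of $\gamma$ of order-type $\omega$.
For $\delta\in S^2_1$, define $C^0_\delta:=e_\delta$ and
$$C^{n+1}_\delta:=C^n_\delta\cup\bigcup\{e_\gamma\setminus\sup(C^n_\delta\cap\gamma)\mid\gamma\in\nacc(C^n_\delta)\}.$$
By induction, $C^n_\delta$ is a club in $\delta$ of order-type at most $\omega_1^{n+1}$.
Given $\alpha<\delta$, let $\eta:=\min(C^{n+1}_\delta\setminus\alpha)$ and $\epsilon:=\min(C^n_\delta\setminus(\eta+1))$.
Put $h^n_\delta(\alpha):=\rho_{\otp(e_\delta\cap\epsilon)}(g_\epsilon(\eta))$ if $\epsilon\in S^2_1$, and $h^n_\delta(\alpha):=0$ otherwise.
This value depends only on $\eta$.

\begin{claim}\label{depth}
For every $\epsilon\in S^2_1\cap\delta$, there is $n<\omega$ such that for all large enough $\alpha<\epsilon$,
$$\min(C^{n+1}_\delta\setminus\alpha)=\min(e_\epsilon\setminus\alpha)\quad\text{and}\quad h^n_\delta(\alpha)=\rho_{\otp(e_\delta\cap\epsilon)}(g_\epsilon(\alpha)).$$
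\end{claim}
\begin{proof}
Let $\gamma_n:=\min(C^n_\delta\setminus\epsilon)$.
If $\gamma_n>\epsilon$, then $C^n_\delta\cap\epsilon$ is bounded in $\epsilon$ and $\gamma_{n+1}=\min(e_{\gamma_n}\setminus\epsilon)<\gamma_n$.
So there is a least $n$ with $\epsilon\in C^n_\delta$.
On a final segment of $\epsilon$, $C^n_\delta$ agrees with $e_\delta$ if $n=0$, and with $e_{\gamma_{n-1}}$ if $n>0$.
Both have countable intersection with $\epsilon$, so $\beta:=\sup(C^n_\delta\cap\epsilon)<\epsilon$.
Then $C^{n+1}_\delta$ and $e_\epsilon$ agree on $(\beta,\epsilon)$, and both equations hold for $\alpha\in(\beta,\epsilon)$.
\end{proof}

For a cofinal $A\s\omega_2$, let $T(A)$ be the set of all $\epsilon\in S^2_1$
at which $(g_\epsilon,e_\epsilon)$ satisfies the third bullet of Definition~\ref{mho} for $A$, with $\theta=\omega$.
Considering final segments of $A$, we see that $T(A)$ is cofinal in $\omega_2$.

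Suppose that for every $n<\omega$, the sequence $\langle(h^n_\delta,C^{n+1}_\delta)\mid\delta\in S^2_1\rangle$ fails the third bullet
for some cofinal set $A_n$, with $\theta=\omega_1$.
Let $A:=S^2_1\cap\bigcap_{n<\omega}\acc^+(A_n)$.
For $\epsilon\in S^2_1$ and $\alpha\in A\cap\epsilon$, the set $e_\epsilon\cap\alpha$ is bounded in $\alpha$,
so all large enough $\alpha'\in A_n\cap\alpha$ satisfy $\min(e_\epsilon\setminus\alpha')=\min(e_\epsilon\setminus\alpha)$.
Thus $T(A)\s T(A_n)$ for all $n$.

Pick $\delta\in S^2_1\cap\acc^+(T(A))$.
As $\cf(\delta)=\omega_1$, a single $n$ satisfies Claim~\ref{depth} for cofinally many $\epsilon\in T(A)\cap\delta$.
Let $\tau<\omega_1$, and take any such $\epsilon$ with $\otp(e_\delta\cap\epsilon)\ge\tau$.
Since $\epsilon\in T(A_n)$, there are cofinally many $\alpha\in A_n\cap\epsilon$
with $\min(C^{n+1}_\delta\setminus\alpha)\in S^2_1$ and $h^n_\delta(\alpha)=\tau$.
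So $\delta$ satisfies the third bullet for $A_n$, a contradiction.
\end{proof}

\section{Putting everything together}\label{sec6}

\begin{proof}[Proof of the Theorem]
Take $\mu:=\omega$ and $S:=S^2_1$, and suppose that $\mho(S^2_1,\omega_1)$ fails.
Clause~(1) follows from Theorem~\ref{continuum}, and Clause~(2) is Theorem~\ref{strong}.
If $\non(\mathcal M)\le\aleph_2$, then by Theorem~\ref{approachable}, no stationary subset of $S^2_1$ belongs to $I[\omega_2]$.
Clause~(3) now follows from Fact~\ref{jensen}.
\end{proof}

\begin{proof}[Proof of the Corollary]
By Fact~\ref{feldman}, we may start with a model in which $\mho(S^2_1,\omega_1)$ fails.
Force with the partial functions from $\omega_3$ to $\mathcal P(\omega_2)$ of size at most $\aleph_2$.
This adds no $\omega_2$-sequences of elements of the ground model.
So it preserves $\omega_1$, $\omega_2$, $\omega_3$ and $S^2_1$,
and it adds no new sequences $\langle(h_\delta,C_\delta)\mid\delta\in S^2_1\rangle$ as in Definition~\ref{mho}.
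Each old sequence still fails for its old cofinal set.
Hence, in the extension, $\mho(S^2_1,\omega_1)$ fails and $2^{\aleph_2}=\aleph_3$.
By the Theorem, $(\dagger)$ holds there, and $\aleph_3\le2^{\aleph_0}\le2^{\aleph_2}=\aleph_3$.
\end{proof}

\end{document}
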